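# Unit-visibility quantum interference of transverse spatial modes under arbitrary systematic fabrication errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best on-chip beamsplitters for transverse spatial modes reach a Hong-Ou-Mandel visibility of 99.56 %, but their simulated visibility can fall to about 85 % under an etch bias of 5 nm. We construct a passive TE₀/TE₁ beamsplitter whose visibility does not depend on etch bias, layer thickness, refractive index or wavelength. In a circuit model with identical copies of otherwise arbitrary elements, the visibility is exactly one, and errors of any size change only the transmission. With splitter trees of depth $m$, the intrinsic efficiency at the design point is $(1-2^{1-m})^2$, and no shallower network of this type does as well. The design uses mode filters, whose leakage causes a visibility deficit that falls exponentially with their length. Without filters, unit visibility remains possible up to a sharp efficiency limit of $3-2\sqrt2$. The results are analytical, and the price is a larger footprint and added loss.

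## 1. Introduction

The transverse modes of a waveguide let one physical channel carry several dimensions of quantum information. Processing this information requires Hong-Ou-Mandel (HOM) interference [1] between the modes. Such interference has been observed with a grating beamsplitter [2], and a transverse-mode logic gate has followed [3].

The highest on-chip visibility we know of is due to Roque *et al.* [4]. With a 3 µm × 3 µm inverse-designed beamsplitter they measured 99.56 ± 0.64 %, and they project 99.95 % for a perfect source. These values depend on accurate fabrication. Their simulations guarantee only 85 % for a bias of ±5 nm, and 50 % for ±20 nm. A recent study of inverse-designed path couplers likewise finds that uniform process variations account for most of the spread in splitting ratio [5].

Such errors can be tuned out with active phase shifters [6], or reduced passively with segmented couplers [7], which descend from composite pulses. Composite pulses can cancel amplitude errors to any fixed order [8]. For general coherent errors in a 50:50 operation, Tonchev *et al.* recently reached fifth order with 22 pulses, assuming a lossless primitive and exact phase shifts [9]. Error filtration and averaging convert part of the random noise into loss [10,11], but they retain any error that all copies share. In each of these passive schemes, some systematic error remains.

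In this work, we make the coincidence amplitude vanish as an algebraic identity in the parameters of the fabricated elements. As in Ref. [4], the photons enter and leave in the TE₀ and TE₁ modes of one waveguide. We also determine how much loss this exactness requires.

The ingredients are known:

- the parity selection of symmetric Y-junctions [12] and their use in mode converters [13];
- sign reversal by mirror-image geometry [14];
- tapped delay lines [15];
- feed-forward of an error signal [16];
- Euclid's formula for Pythagorean triples.

To our knowledge, the beamsplitter built from them and the efficiency limits are new.

## 2. Hong-Ou-Mandel interference between two symmetric junctions

Let $T_{jk}$ be the amplitude for TE$_k$ to leave as TE$_j$, where $T$ need not be unitary. Write $A=T_{00}T_{11}$ and $B=T_{01}T_{10}$. With one photon in each input mode, the coincidence probability is [4]

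$$P(\tau)=|A|^2+|B|^2+2\,\mathrm{Re}(AB^*)\,I(\tau), \tag{1}$$

where $I(\tau)$ is the overlap of the photons at delay $\tau$. The observed visibility is $VI(0)$, where the contribution of the device is

$$V=-\frac{2\,\mathrm{Re}(AB^*)}{|A|^2+|B|^2}=\frac{1-|x|^2}{1+|x|^2},\qquad x=\frac{A+B}{A-B}. \tag{2}$$

Multiplying $T$ on either side by an invertible diagonal matrix scales $A$ and $B$ equally, so it leaves $V$ unchanged.

We call a mirror-symmetric junction between a two-mode waveguide and two single-mode arms a *fork*. Because TE₀ and TE₁ have opposite parity, a fork sends TE₀ to the two arms with equal amplitudes and TE₁ with opposite amplitudes. Its transfer matrix is therefore $HD$, with

$$H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad D=\begin{pmatrix}a_0&0\\0&a_1\end{pmatrix}. \tag{3}$$

Its shape, loss and dispersion enter only through $a_0$ and $a_1$. By reciprocity, a reversed fork has matrix $DH$.

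We connect the arms L, R of an input fork to the arms L′, R′ of an output fork through a network with matrix $K$. Then $T=D\,HKH\,D$, where

$$K=\begin{pmatrix}p&q\\r&s\end{pmatrix},\qquad HKH=\frac12\begin{pmatrix}p+q+r+s&p-q+r-s\\p+q-r-s&p-q-r+s\end{pmatrix}. \tag{4}$$

Substitution into Eq. (2) gives

$$x=\frac{p^2+s^2-q^2-r^2}{2(ps-qr)}. \tag{5}$$

The visibility is thus one precisely when $\det K\ne0$ and

$$p^2+s^2=q^2+r^2. \tag{6}$$

With two uncoupled arms, Eq. (6) demands a relative phase of exactly $\pm\pi/2$, which fabrication errors disturb. With a one-way connection between the arms ($q=0$, $r\neq0$), it can hold identically, since for every complex $z$

$$(2z)^2+(1-z^2)^2=(1+z^2)^2. \tag{7}$$

## 3. Device Design

We use a circuit model with two assumptions.

1. Each element acts through its forward transmission between guided modes. Radiated light is lost. Multiple reflections, parasitic modes and coupling between separate waveguides are neglected.
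2. Errors are systematic. Copies of an element have equal amplitudes, and mirror images remain mirror images.

The second assumption covers uniform changes in etch bias, sidewall angle, thickness, index, temperature and wavelength. We do not require these changes to be small, provided that the wanted transmission of each element is nonzero. Besides the forks, we need three kinds of element.

A *tree* of depth $m$ has $m$ levels of symmetric single-mode 1×2 junctions. By symmetry, its $2^m$ leaves receive the same amplitude. In reverse, it adds the fields at its leaves with equal weights.

A *delay* is an additional straight length $k\ell$ of single-mode waveguide with propagation constant $\beta$. It multiplies the field by $z^k$, where $z=e^{i\beta\ell}$. The integer $k$ is fixed by the layout, whereas $z$ is unknown. We choose $\beta_0\ell=\pi/2$ for the nominal propagation constant $\beta_0$, so that $z=i$ at the design point.

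A *sign cell* converts TE₀ to TE₁, passes the light through $n$ mirror-symmetric TE₁-pass filters [17], and converts it back. Suppose the converter emits amplitude $c_1$ into TE₁ and an unwanted amplitude $c_0$ into TE₀. By parity, each filter has a diagonal matrix $\mathrm{diag}(f_0,f_1)$. The second converter is either the reversed first converter or the lateral mirror image of that reversed converter. Mirroring changes $(c_0,c_1)$ to $(c_0,-c_1)$, so the two versions transmit

$$c_0^2f_0^n\pm c_1^2f_1^n=c_1^2f_1^n(\pm1+\xi),\qquad \xi=\left(\frac{c_0}{c_1}\right)^{2}\left(\frac{f_0}{f_1}\right)^{n}. \tag{8}$$

If the filter blocks TE₀, in the same sense that a single-mode waveguide blocks TE₁, then $\xi=0$ and the versions differ by exactly a sign. We treat this case first and restore $\xi$ in Section 4.

To assemble the device, fix $m\ge2$ and let $M=2^{m-1}-1$, which is odd. Attach a tree to each of L and R, and a reversed tree to each of L′ and R′. Number the leaves on each side from 1 to $2^{m+1}$, starting from the outer edge of L or L′. Join input leaf $j$ to output leaf $j+2$, and terminate the two unused leaves on each side.

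The links are parallel, so there are no crossings. The first $2M$ links run from L to L′, the next two from L to R′, and the last $2M$ from R to R′.

Every link contains the same bends, one sign cell and one delay. A complete route therefore has amplitude $\pm g\,2^{-m}z^k$. The factor $g$ is common to all routes, and $|g|=1$ for lossless elements. We define

$$G(z)=\sum_{j=0}^{M-1}(-z^2)^j$$

and read the signs and delays from the expansions

$$\begin{aligned}
\mathrm{L\to L'}:&\quad 2zG=2\sum_{j=0}^{M-1}(-1)^jz^{2j+1},\\
\mathrm{L\to R'}:&\quad (1+z^2)G=1+z^{2M},\\
\mathrm{R\to R'}:&\quad (1-z^2)G=1+2\sum_{j=1}^{M-1}(-1)^jz^{2j}-z^{2M}.
\end{aligned}\tag{9}$$

A coefficient of 2 stands for two identical links. The three lines thus use $2M$, 2 and $2M$ links, as required. Table 1 gives an example.

**Table 1.** The 14 links for $m=3$.

| Connection | Link factors |
|---|---|
| L → L′ | $+z,\ +z,\ -z^3,\ -z^3,\ +z^5,\ +z^5$ |
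| L → R′ | $+1,\ +z^6$ |
| R → R′ | $+1,\ -z^2,\ -z^2,\ +z^4,\ +z^4,\ -z^6$ |

The factor $G$ is what makes the device efficient. It telescopes the connection between the arms to two links, whatever the size of the trees. At the design point these two links cancel, while the links in each of the other groups add in phase. Away from the design point, the two links supply the correction that Eq. (6) requires.

## 4. Results

**Visibility and efficiency.** *For $\xi=0$, the device has $V=1$ for all element parameters at which $\det T\neq0$.*

Indeed, Eq. (9) gives

$$K=\frac{gG}{2^m}\begin{pmatrix}2z&0\\1+z^2&1-z^2\end{pmatrix}. \tag{10}$$

Inserting this into Eq. (4), we obtain

$$T=\frac{gG}{2^m}\begin{pmatrix}a_0(z+1)&0\\0&a_1(z-1)\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}a_0&0\\0&a_1z\end{pmatrix}. \tag{11}$$

This is a balanced beamsplitter between two diagonal matrices. Hence $A+B=0$ for all complex $a_0$, $a_1$, $g$ and $z$, which proves the claim. The determinant vanishes only at the finitely many roots of $z(1-z^2)G$. At those roots there are no coincidences at any delay.

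We measure the loss due to the architecture by the intrinsic efficiency $\eta=|\det K|/|g|^2$. This is the geometric mean of the two power transmission eigenvalues of $K/g$. At $V=1$, the coincidence rate outside the dip is proportional to $\eta^2$.

For real $\beta$, write $\beta\ell=\pi/2+\delta$. Then $-z^2=e^{2i\delta}$, so $|G|=|\sin M\delta/\sin\delta|$ and $|1-z^2|=2|\cos\delta|$. Equation (10) yields

$$\eta(\delta)=\left[\frac{\sin M\delta}{(M+1)\sin\delta}\right]^2|\cos\delta|,\qquad \eta(0)=\left(1-2^{1-m}\right)^2. \tag{12}$$

Table 2 evaluates this expression. For scale, a 500 nm × 220 nm silicon wire at 1550 nm has $n_{\rm eff}\approx2.44$, a group index near 4.2 and $\partial n_{\rm eff}/\partial w\approx1.5\times10^{-3}\,\mathrm{nm}^{-1}$ [18]. This gives $\ell\approx0.16$ µm. A bias of ±20 nm on each edge changes $\beta$ by about 3 %, and a wavelength shift of ±50 nm changes it by about 6 %.

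**Table 2.** Intrinsic efficiency for a given fractional error in $\beta$. The visibility is one in every entry.

| $m$ | Links | No error | ±3 % | ±10 % |
|---|---|---|---|---|
| 2 | 6 | 0.25 | 0.25 | 0.25 |
| 3 | 14 | 0.56 | 0.56 | 0.52 |
| 4 | 30 | 0.77 | 0.74 | 0.50 |
| 5 | 62 | 0.88 | 0.74 | 0.08 |

Equation (11) also covers photons of finite bandwidth. Let $\psi(\omega,\omega')$ be their joint spectral amplitude, with the TE₀ photon first, and put

$$\tilde\psi(\omega,\omega')=a_0(\omega)\,a_1(\omega')\,z(\omega')\,\psi(\omega,\omega').$$

The coincidence amplitude is

$$T_{00}(\omega)T_{11}(\omega')\psi(\omega,\omega')+T_{01}(\omega)T_{10}(\omega')\psi(\omega',\omega)\ \propto\ \tilde\psi(\omega',\omega)-\tilde\psi(\omega,\omega'). \tag{13}$$

It vanishes whenever $\tilde\psi$ is symmetric, however dispersive $G$ is. For a symmetric source, only the variation of $a_1z/a_0$ across the photon bandwidth matters. A linear phase in this ratio merely shifts the dip.

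**Limits on the efficiency.** We now allow any crossing-free, feed-forward network between the forks in which every route passes $m$ splitters and $m$ combiners. Its waveguides may carry arbitrary lengths and exact signs, so that each route has amplitude $\pm g2^{-m}e^{i\beta L}$ for some real $L$. We call such a network *exact* if $V=1$ on an interval of real $\beta$.

*(a) Every exact network of depth $m$ has $\eta\le1-2^{1-m}$.*

*(b) Every exact network without sign cells has $\eta\le3-2\sqrt2$, and this constant is sharp.*

Since $1-2^{2-m}<(1-2^{1-m})^2$, part (a) shows that no exact network of smaller depth matches $\eta(0)$ in Eq. (12). Part (b) shows that, within this class, high efficiency requires sign cells.

To prove both, let $N_p,N_q,N_r,N_s$ count the routes that contribute to each entry of $K$. A route is determined by its input arm and $m$ binary choices, and also by its output arm and $m$ binary choices. Each row and each column of counts therefore sums to at most $2^m$, so

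$$\max(N_p,N_s)+\max(N_q,N_r)\le2^m. \tag{14}$$

We use the Lindström-Gessel-Viennot lemma [19]. For an acyclic network, it states that $ps-qr$ is the total weight of vertex-disjoint route pairs (L→L′, R→R′), minus that of vertex-disjoint pairs (L→R′, R→L′). Without crossings, there are no pairs of the second kind. Applied with unit weights, the lemma shows that there are $N_pN_s-N_qN_r$ pairs of the first kind. Applied with the physical weights, it then gives

$$\eta\le4^{-m}(N_pN_s-N_qN_r). \tag{15}$$

In units of $g2^{-m}$, the entries of $K$ are finite sums of exponentials $e^{i\beta L}$ with integer coefficients. Distinct exponentials are linearly independent on any interval. For an exact network, Eq. (6) therefore holds term by term.

For (a), suppose that $p$ and $s$ are not both zero. The largest exponent in $p^2+s^2$ is then twice the largest exponent in $p$ or $s$, because its coefficient is a nonzero sum of real squares. The same holds for the smallest exponent. This rules out two cases.

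- If $N_q+N_r=0$, Eq. (6) forces $p=s=0$.
- If $N_q+N_r=1$, then $p$ and $s$ are integer multiples of a single exponential, and the squares of the two integers sum to one. Hence $ps=qr=0$.

Both cases give $\det K=0$, so $N_q+N_r\ge2$. If $N_q$ or $N_r$ is at least 2, Eqs. (14) and (15) give $\eta\le(1-2^{1-m})^2$. Otherwise $N_q=N_r=1$, and they give $\eta\le4^{-m}[(2^m-1)^2-1]=1-2^{1-m}$. This proves (a).

For (b), all signs are positive. Setting $\beta=0$ in the identity gives $N_p^2+N_s^2=N_q^2+N_r^2$. Let $v=\max(N_q,N_r)$. Then $\max(N_p,N_s)\ge v/\sqrt2$, and Eq. (14) gives $v\le(2-\sqrt2)2^m$. Therefore

$$N_pN_s-N_qN_r\le\frac{N_p^2+N_s^2}{2}-N_qN_r=\frac{(N_q-N_r)^2}{2}\le\frac{v^2}{2}\le(3-2\sqrt2)\,4^m. \tag{16}$$

For sharpness, take a Pythagorean triple $N_p^2+N_s^2=N_r^2$ that satisfies Eq. (14) with $N_q=0$. Offset the trees by $N_r$ leaves and connect these numbers of identical parallel links. Equation (6) then holds identically, and $\eta=4^{-m}N_pN_s$. For example, the triple $(21,28,35)$ with $m=6$ gives $\eta=0.144$ at every wavelength, using only symmetric junctions and waveguides.

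Rational points are dense on the unit circle, so there are triples with $N_p/N_s$ arbitrarily close to one. Fix such a triple and take its largest admissible integer multiple as $m$ grows. The resulting efficiencies come arbitrarily close to $(1+\sqrt2)^{-2}=3-2\sqrt2$. This proves (b).

**Filter leakage and unequal links.** *Suppose that each route amplitude in the device of Section 3 is multiplied by its own factor $1+\varepsilon_j$, where $\varepsilon_j$ is complex and $|\varepsilon_j|\le\varepsilon$. Let $\beta$ be real, let $\eta$ be given by Eq. (12), and suppose $\varepsilon'=2\varepsilon+\varepsilon^2<\eta$. Then*

$$1-V\le2\left(\frac{\varepsilon'}{\eta-\varepsilon'}\right)^2. \tag{17}$$

To see this, divide $K$ by $g$ and put $\mu=1-2^{1-m}$. The moduli of the route amplitudes sum to $\mu$ in $p$, to $\mu$ in $s$ and to $1-\mu$ in $r$. Each product of two route amplitudes changes by a fraction of at most $\varepsilon'$. The numerator of Eq. (5), previously zero, now has modulus at most $\varepsilon'[2\mu^2+(1-\mu)^2]\le2\varepsilon'$. The denominator has modulus at least $2(\eta-\varepsilon')$. Equation (17) follows from $1-V\le2|x|^2$.

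By Eq. (8), filter leakage is the case $\varepsilon=|\xi|$. The resulting deficit is thus $O(|f_0/f_1|^{2n})$ for any filter with $|f_0|<|f_1|$.

As an example, take converters with crosstalk as poor as −10 dB and a total filter extinction of 40 dB, so that $|\xi|=10^{-3}$. For $m=4$, the efficiency in Eq. (12) decreases monotonically to just above 0.5 as the error in $\beta$ grows to ±10 %. Throughout this range, Eq. (17) guarantees

$$V>99.996\ \%. \tag{18}$$

## 5. Discussion

Uniform bias is the error against which Ref. [4] tests its designs, obtaining lower bounds of 85 % at ±5 nm and 50 % at ±20 nm. In our model this error has no effect on the visibility when the filters block TE₀, or when the filter-free network is used. With the leaky filters of Eq. (18), the worst-case deficit is still more than ten times smaller than the 0.05 % projected there for the best device. This comparison is between their full-wave simulations or measurements and our circuit-level derivation.

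No finite composite sequence can have the same exactness. Consider a cascade of diagonal phase sections and copies of one beamsplitter $U$, possibly mirrored or reversed. Its coincidence amplitude $A+B$ is a polynomial in the entries of $U$, and it is nonzero when $U$ is the identity. By analyticity, it cannot vanish on an open set of matrices $U$, even within the unitary group.

Our construction also compares favourably at finite order. If $c_0$ and $f_0$ are first order in some error, then $x$ is of order $n+2$ or higher. Each additional order costs a photon one more filter, and no calibrated phase is needed. The sequence lengths of Ref. [9] grow quadratically with the order.

These gains have clear limits. We have not fabricated or simulated the device, so the measured visibility of Ref. [4] is not superseded, and neither is its footprint. The $m=4$ network contains 30 links and 62 junctions, and would be far larger than 3 µm × 3 µm. Its intrinsic loss of 1.2 dB adds to the insertion loss of the ten junctions, the sign cell and the bends on each route.

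Errors that differ between copies are not cancelled. For $m=4$ at the design point, Eq. (17) guarantees 99.56 % if every route is within 1.7 % of its intended complex amplitude, up to a common factor. We expect this matching to be the main experimental challenge. Fork asymmetry, multiple reflections and crosstalk in the multiplexers used for testing lie outside Eq. (17).

Inverse design remains useful here, with a simpler objective. The junctions need only be symmetric, small, transmissive and weakly reflecting, because none of them has to meet a target phase or splitting ratio. Symmetric splitters measuring 1.7 µm × 1.7 µm, with simulated excess loss down to 0.14 dB and reflected power below $5\times10^{-4}$, have been reported at nearby wavelengths [5].

## 6. Conclusion

We have shown that a passive, crossing-free circuit can interfere TE₀ and TE₁ photons with unit visibility under systematic errors of any size, within a forward-scattering circuit model. The design turns these errors into loss by realising a Pythagorean identity with two offset pairs of splitter trees. Its intrinsic loss at the design point vanishes exponentially with the tree depth, and this depth is minimal for the efficiency achieved. The demand on fabrication is thereby reduced from absolute dimensional accuracy to adequate mode filtering and the matching of neighbouring copies.

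**Data availability.** No experimental or simulated data were generated. The performance figures for the proposed devices follow from the formulas in the text.
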